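\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Dilations of operator-valued measures]{A Short Proof of the Dilation Theorem for Operator-Valued Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46G10, 47A20; Secondary 28B05, 46B15}
\keywords{operator-valued measures, dilations, projection-valued measures, Baire category}

\begin{abstract}
Han, Larson, Liu and Liu proved that every operator-valued measure between Banach spaces dilates to a projection-valued measure. We give a short proof that starts directly from weak countable additivity. The dilation space is a closed subspace of a space of bounded functions, defined so that countable additivity of the dilation is immediate. One application of Baire's theorem shows that the given measure maps into this space. The proof needs no completion, no extension from a dense subspace and no gliding hump, and it does not assume the Orlicz--Pettis theorem.
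\end{abstract}

\maketitle

\section*{Introduction}

By Naimark's theorem, a positive operator-valued measure on a Hilbert space is a compression of a spectral measure. Casazza, Han and Larson \cite{CHL} found a Banach space counterpart for the discrete measures induced by framings. The general result is the main dilation theorem of Han, Larson, Liu and Liu \cite[Theorem A, Theorem 2.31]{HLLL1}. We prove it in the following form (Theorem \ref{main}).

\begin{theoremA}
Let $X$ and $Y$ be Banach spaces and $(\Omega,\Sigma)$ a measurable space. Every map $E:\Sigma\to B(X,Y)$ that is countably additive in the weak operator topology factors as
\[
E(B)=SF(B)T,\qquad B\in\Sigma,
\]
where $F$ is a projection-valued probability measure on a Banach space $Z$, and $T:X\to Z$ and $S:Z\to Y$ are bounded linear operators.
\end{theoremA}

The proof in \cite{HLLL1} has three stages.
\begin{enumerate}
\item[(1)] The Orlicz--Pettis theorem is quoted to make each $E(\cdot)x$ countably additive in norm.
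\item[(2)] The span of the vector measures $E(B\cap\cdot)x$ is normed and completed. The operators are defined on the span and extended, and an approximation lemma carries countable additivity to the completion.
\item[(3)] A gliding hump argument shows that the tails of these measures are small uniformly over subsets, which gives countable additivity on the span.
\end{enumerate}
This construction is surveyed in \cite{HLLL2}, adapted to quantum measures in \cite{HHLL}, and used in the recent paper \cite{FHLS}. We know of no shorter proof in the literature. Stage (2) can be removed by working in the space of all countably additive $Y$-valued measures, but that alone leaves (1) and (3) in place.

We dispense with all three stages by testing measures on \emph{all sequences of sets that tend to $\emptyset$ pointwise}, rather than on disjoint or decreasing sequences. Tending to zero along such sequences is a closed condition, so it defines a Banach space. The condition survives passing to arbitrary subsets of the sets, so the uniformity in (3) is automatic. Finally, such a sequence splits $\Omega$ into only countably many atoms. This lets us verify the condition for $E(\cdot)x$ by one category argument on the Cantor set (Lemma \ref{baire}).

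Several ingredients are due to others. The supremum norm and the formulas for $F$, $S$ and $T$ are those of \cite{HLLL1}. For purely algebraic dilations, a full space of maps is used in place of a span in \cite{Ji}. The statement of Lemma \ref{baire} is a known form of the Orlicz--Pettis theorem (see \cite{Pe} and \cite[Chapter I]{DU}). Its last step is the device of Saks \cite{Sa}, and category methods for subseries convergence are well established \cite{Ka,AC,La}. Our contribution is the arrangement in which this one argument, given in full below, proves the entire dilation theorem.

Section 1 fixes the definitions. The proof of Theorem A occupies Sections 2.1 and 2.2. Section 2.3, which the proof does not use, recovers the minimal dilation norm of \cite{HLLL1} and shows that Theorem A itself implies the Orlicz--Pettis theorem.

\section{Preliminaries}

The scalars may be real or complex. No separability or regularity is assumed.

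\begin{definition}
A map $\nu:\Sigma\to Y$ is \emph{weakly countably additive} if $y^*\circ\nu$ is a countably additive scalar measure for each $y^*\in Y^*$. A map $E:\Sigma\to B(X,Y)$ is an \emph{operator-valued measure} if $E(\cdot)x$ is weakly countably additive for each $x\in X$. An operator-valued measure $F:\Sigma\to B(Z)$ is \emph{projection-valued} if $F(A)F(B)=F(A\cap B)$ for all $A,B\in\Sigma$. It is a \emph{probability} measure if $F(\Omega)=I_Z$.
\end{definition}

Since functionals separate points, weakly countably additive maps are finitely additive. We use four textbook facts:
\begin{itemize}
\item a scalar measure has finite total variation \cite[Theorem 6.4]{Ru};
\item norm-closed convex sets are weakly closed (Hahn--Banach);
\item the uniform boundedness principle;
\item if countably many closed sets cover a nonempty compact metric space, then one of them has an interior point (Baire).
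\end{itemize}
For an operator-valued measure $E$, each scalar measure $y^*(E(\cdot)x)$ is bounded. Uniform boundedness, applied on $Y^*$ and then on $X$, gives
\begin{equation}\label{bounded}
\|E\|:=\sup_{A\in\Sigma}\|E(A)\|<\infty .
\end{equation}

We write $A_n\to A$ when the characteristic functions converge pointwise. Thus $A_n\to\emptyset$ means that each point lies in only finitely many of the sets $A_n$.

\section{Dilation of Operator-valued Measures}

\subsection{A Continuity Lemma}

\begin{lemma}\label{baire}
Let $\nu:\Sigma\to Y$ be weakly countably additive. If $A_n\in\Sigma$ and $A_n\to\emptyset$, then $\|\nu(A_n)\|\to0$.
\end{lemma}

\begin{proof}
The map $s(\omega)=\{n:\omega\in A_n\}$ sends $\Omega$ into the countable set $J$ of finite subsets of $\N$, and its fibres are measurable. We have $A_n=s^{-1}(A_n')$, where $A_n'=\{j\in J:n\in j\}\to\emptyset$. Replacing $\nu$ by $\nu\circ s^{-1}$ and $A_n$ by $A_n'$, we may assume that $\Omega$ is countable and $\Sigma=2^\Omega$.

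Now $\Sigma$ is a compact metrizable space under pointwise convergence. For each $y^*\in Y^*$,
\[
y^*(\nu(A))=\sum_{\omega\in A}y^*(\nu(\{\omega\})),
\qquad
\sum_{\omega\in\Omega}|y^*(\nu(\{\omega\}))|<\infty .
\]
Hence $\nu$ is continuous from $\Sigma$ into the weak topology of $Y$, and its range lies in the weak closure of the span of the vectors $\nu(\{\omega\})$. This closure equals the norm closure, so it is separable.

Given $\varepsilon>0$, cover the range of $\nu$ by countably many closed balls of radius $\varepsilon$. The balls are weakly closed, so their preimages are closed and cover $\Sigma$. By Baire's theorem, one of the balls, say $K$, has a preimage with an interior point $U$. Both $U\cup A_n$ and $U\setminus A_n$ converge to $U$. So for large $n$ both are mapped into $K$, and
\[
\|\nu(A_n)\|=\|\nu(U\cup A_n)-\nu(U\setminus A_n)\|\le2\varepsilon . \qedhere
\]
\end{proof}

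\subsection{The Dilation Space}

\begin{theorem}\label{main}
For every operator-valued measure $E:\Sigma\to B(X,Y)$ there are a Banach space $Z$, a projection-valued probability measure $F:\Sigma\to B(Z)$, and operators $S\in B(Z,Y)$ and $T\in B(X,Z)$ with $E(B)=SF(B)T$ for all $B\in\Sigma$.

Moreover, $F$ is countably additive in the strong operator topology, $S$ and all $F(B)$ are contractions, $\|T\|=\|E\|$, and $Z,F,S$ depend only on $\Sigma$ and $Y$.
\end{theorem}

\begin{proof}
Let $Z$ consist of the bounded, finitely additive maps $\nu:\Sigma\to Y$ such that
\begin{equation}\label{null}
\|\nu(A_n)\|\to0\quad\text{whenever }A_n\in\Sigma\text{ and }A_n\to\emptyset .
\end{equation}
These conditions are linear and pass to uniform limits. So $Z$ is a closed subspace of $\ell_\infty(\Sigma,Y)$, and hence a Banach space with the norm $\|\nu\|=\sup_{A\in\Sigma}\|\nu(A)\|$. Put
\[
(Tx)(A)=E(A)x,\qquad (F(B)\nu)(A)=\nu(A\cap B),\qquad S\nu=\nu(\Omega).
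\]
By \eqref{bounded} and Lemma \ref{baire}, $T$ maps $X$ into $Z$ and $\|T\|=\|E\|$. Each $F(B)$ maps $Z$ into $Z$, because $A_n\to\emptyset$ implies $A_n\cap B\to\emptyset$. The formulas show that $S$ and $F(B)$ are contractions, that $F$ is finitely additive, and that
\[
F(\Omega)=I_Z,\qquad F(A)F(B)=F(A\cap B),\qquad SF(B)Tx=E(B)x .
\]

For countable additivity, fix $\nu\in Z$ and disjoint sets $B_1,B_2,\ldots\in\Sigma$ with union $B$. Let $R_n=\bigcup_{j>n}B_j$. By the definition of the norm, there are measurable sets $A_n\subseteq R_n$ with $\|F(R_n)\nu\|\le\|\nu(A_n)\|+1/n$. Since $R_n\to\emptyset$, also $A_n\to\emptyset$, and \eqref{null} gives
\[
\Big\|F(B)\nu-\sum_{j=1}^nF(B_j)\nu\Big\|=\|F(R_n)\nu\|\to0 . \qedhere
\]
\end{proof}

This completes the proof of Theorem A.

\subsection{The Minimal Dilation Norm and the Orlicz--Pettis Theorem}

Keep $Z,F,S,T$ as above. The vector $F(B)Tx$ is the measure denoted $E_{B,x}$ in \cite{HLLL1}. On the span of these vectors, the norm of $Z$ is the minimal dilation norm $\|\cdot\|_\alpha$ of that paper. The closed span contains $TX$ and is invariant under $F$, so restricting $F$ and $S$ to it gives exactly the dilation constructed there. Its minimality \cite[Theorem B(ii)]{HLLL1} also follows quickly.

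\begin{proposition}
Suppose that $E(\cdot)=S'F'(\cdot)T'$, where $F'$ is a projection-valued measure on a Banach space $Z'$, and $S'$ and $T'$ are bounded. Then for all finite families $B_i\in\Sigma$ and $x_i\in X$,
\[
\Big\|\sum_iF(B_i)Tx_i\Big\|_Z\le\|S'\|\,\|F'\|\,\Big\|\sum_iF'(B_i)T'x_i\Big\|_{Z'} .
\]
\end{proposition}

\begin{proof}
By \eqref{bounded} and Lemma \ref{baire}, the formula $(Wz)(A)=S'F'(A)z$ defines an operator $W:Z'\to Z$ of norm at most $\|S'\|\,\|F'\|$. It satisfies $WT'=T$ and $WF'(B)=F(B)W$, so it maps $\sum_iF'(B_i)T'x_i$ to $\sum_iF(B_i)Tx_i$.
\end{proof}

\begin{remark}
The Orlicz--Pettis theorem says that if every subseries of $\sum y_n$ converges weakly in $Y$, then every subseries converges in norm. It follows in a few lines from the bare statement of Theorem A. Thus any proof of Theorem A has to carry the content of that theorem, as ours does in Lemma \ref{baire}.

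Indeed, for such a series $\sum_n|y^*(y_n)|<\infty$ for all $y^*\in Y^*$. Hence the weak sums $\nu(B)=\sum_{n\in B}y_n$ define a weakly countably additive map on $2^{\N}$. Theorem A, with $X$ the scalar field, gives $\nu(B)=SF(B)z$ for some projection-valued measure $F$, bounded operator $S$ and vector $z$.

Fix $B\subseteq\N$ and let $R_n=\{k\in B:k>n\}$. Then $F(R_n)z\to0$ weakly, so for each $\varepsilon>0$ some convex combination $w=\sum_{k\le m}c_kF(R_k)z$ has norm less than $\varepsilon$. For $n\ge m$, multiplicativity gives $F(R_n)z=F(R_n)w$. Therefore
\[
\Big\|\nu(B)-\sum_{k\in B,\ k\le n}y_k\Big\|=\|SF(R_n)w\|\le\|S\|\,\|F\|\,\varepsilon ,
\]
and the subseries indexed by $B$ converges in norm.
\end{remark}

\end{document}
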